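# The Aharonov–Bohm resolvent on the Poincaré disk from a single residue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lisovyy (2007) found a closed formula for the resolvent of a charged particle on the Poincaré disk in a uniform magnetic field and an Aharonov–Bohm flux. He proved it by summing hypergeometric partial waves inside double contour integrals. We give a short proof that does not separate variables. The flux-dependent term is an average of the free Green function over complex rotations, so it solves the equation. One residue shows that the total kernel is single-valued, and one estimate gives the boundary conditions. As a by-product, we continue the formula to all non-real energies.

## 1. The theorem

Let $D=\{z=re^{i\varphi}:r<1\}$ carry the metric $R^2|dz|^2/(1-|z|^2)^2$ and the area element $d\mu=R^2(1-r^2)^{-2}r\,dr\,d\varphi$. Put $D^*=D\setminus\{0\}$ and $L^2=L^2(D,d\mu)$.

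Fix $b\in\mathbb R$ and $-1<\nu\le0$. The uniform field is $4b/R^2$ and the flux at the origin is $2\pi\nu$. Every real flux is gauge equivalent to one in this range. The formal Hamiltonian is

$$
L_\nu=-\frac{(1-r^2)^2}{R^2}\left[\partial_r^2+\frac1r\partial_r+\frac1{r^2}\Big(\partial_\varphi+i\nu+\frac{2ibr^2}{1-r^2}\Big)^2\right].
$$

Equivalently, $L_\nu=(d+iA_\nu)^*(d+iA_\nu)$ with $A_\nu=\big(\nu+\frac{2br^2}{1-r^2}\big)d\varphi$.

Let $H_\nu\ge0$ be the Friedrichs extension of $L_\nu$ from $C_c^\infty(D^*)$. This is the "regular extension" of [1], as we check in Step 4.

For a spectral parameter $k^2$, define, using the principal square root,

$$
\chi=\frac{1+\sqrt{1+4b^2-k^2R^2}}2,
$$

$$
\zeta(u)=\frac{\Gamma(\chi+b)\Gamma(\chi-b)}{4\pi\,\Gamma(2\chi)}(1-u)^\chi\,{}_2F_1(\chi+b,\chi-b;2\chi;1-u).
$$

For $z=re^{i\varphi}$ and $z'=r'e^{i\varphi'}$, put

$$
G_0(z,z')=\Big(\frac{1-z\bar z'}{1-\bar zz'}\Big)^b\zeta(u),\qquad u=\Big|\frac{z-z'}{1-\bar zz'}\Big|^2 .
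$$

**Theorem (Lisovyy [1]).** *Let $\operatorname{Re}k^2<0$. For every $f\in L^2$,*

$$
(H_\nu-k^2)^{-1}f(z)=\int_D G(z,z')f(z')\,d\mu(z').
$$

*If $\psi\equiv\varphi-\varphi' \pmod{2\pi}$ and $|\psi|<\pi$, the kernel is*

$$
G(z,z')=e^{-i\nu\psi}G_0(z,z')+\Delta(z,z'),\tag{1}
$$

*where*

$$
\Delta=\frac{\sin\pi\nu}{\pi}\int_{-\infty}^{\infty}
\frac{e^{(1+\nu)\theta+i\psi}}{1+e^{\theta+i\psi}}
\Big(\frac{1+rr'e^{-\theta}}{1+rr'e^{\theta}}\Big)^b
\zeta\Big(\frac{r^2+r'^2+2rr'\cosh\theta}{1+r^2r'^2+2rr'\cosh\theta}\Big)\,d\theta.\tag{2}
$$

This is the main result of [1], equations (4.14) and (4.19)–(4.22), with the same range of parameters. The three cases of (4.14) correspond to $\psi=\varphi-\varphi'$ and $\psi=\varphi-\varphi'\pm2\pi$.

## 2. Previous work and what is new

The only earlier proof of the theorem that I know is the original one [1, §§2–4 and Appendix A]. It has five stages:

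1. Solve the radial equations by hypergeometric functions, and compute their Wronskians from connection formulas.
2. Represent the radial solutions as integrals of horocyclic waves over three kinds of contour.
3. Sum the partial waves inside a double contour integral, separately for $|z|>|z'|$ and $|z|<|z'|$.
4. Deform the contours to split off the free kernel.
5. Reduce the double integral to (2) by $SU(1,1)$ substitutions.

The same route is used for the Dirac operator in [2]. Earlier work on the hyperbolic plane includes the scattering theory of Kuperin, Romanov and Rudin [9], which uses Sommerfeld integrals, and Grosche's path integral treatment [10]. In the Euclidean plane with a uniform field, the analogous heat kernel has been derived from eigenfunction expansions and Bessel function identities [11, 12].

The idea of averaging a free kernel over complex angles is due to Sommerfeld [5] and Carslaw [6]. Dowker [7, 8] adapted it to a flux in flat space, and also noted that the contour can be deformed to vertical lines. I use their idea. The classical construction starts from a contour that separates the complex singularities of the free kernel and is pinched as $z\to z'$ (see [8, §2]).

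**What is new** is a complete proof of the theorem that needs neither the five stages above nor the classical contour. All the complex analysis takes place in one strip. There the defining power series of $G_0$ converges and is bounded, so its complex singularities never have to be studied. The only special-function input is the classical flux-free Green function. The argument also gives the pointwise bound (9).

Section 4, which is not needed for the theorem, continues the formula to all non-real $k^2$. Continuation beyond $\operatorname{Re}k^2<0$ was left as a question in [1, §6].

## 3. Proof

Put $\sigma=\operatorname{Re}\chi$. Since $\operatorname{Re}\sqrt w\ge\sqrt{\operatorname{Re}w}$ when $\operatorname{Re}w>0$, we have

$$
\sigma>\max(\tfrac12,|b|).
$$

Unless a subscript indicates otherwise, constants $C$ depend only on $b,\chi,\nu$.

We use two classical facts about the flux-free problem [3, 4]. First, by Gauss's series and Stirling's formula,

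$$
\zeta(u)=\sum_{n\ge0}a_n(1-u)^{\chi+n},\qquad
a_n=\frac{\Gamma(\chi+b+n)\Gamma(\chi-b+n)}{4\pi\, n!\,\Gamma(2\chi+n)}=\frac1{4\pi n}+O(n^{-2}).\tag{3}
$$

Second,

$$
(L_0-k^2)G_0(\cdot,z')=\delta_{z'},\tag{4}
$$

where $\delta_{z'}$ is the delta function relative to $\mu$. For completeness, (4) is checked in the Appendix. By (3), the series for $\zeta$ has the majorant

$$
M(y):=\sum_{n\ge0}|a_n|\,y^{\sigma+n}\le C\,y^\sigma\log\frac4{1-y}\qquad(0\le y<1).
$$

### Step 1. The free kernel at complex angles

Fix $z'\in D^*$. For $0<r<1$, set

$$
x=(1-r^2)(1-r'^2),\qquad p=1-rr'e^{i\alpha},\qquad q=1-rr'e^{-i\alpha},
$$

and, with principal powers,

$$
F(r,\alpha)=e^{-i\nu\alpha}\;x^\chi\,p^{\,b-\chi}\,q^{-b-\chi}\sum_{n\ge0}a_n\Big(\frac{x}{pq}\Big)^n.\tag{5}
$$

For real $\alpha$ and $z=re^{i(\varphi'+\alpha)}$, we have $p=1-z\bar z'$, $q=1-\bar zz'$ and $x/(pq)=1-u$. Hence $F=e^{-i\nu\alpha}G_0(z,z')$. Since $L_\nu e^{-i\nu\alpha}=e^{-i\nu\alpha}L_0$, equation (4) shows that $(L_\nu-k^2)F$, for real $|\alpha|<2\pi$, is the delta function at $(r,\alpha)=(r',0)$.

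Now let $\alpha$ lie in the strip

$$
S=\{\alpha\in\mathbb C:\ |\operatorname{Re}\alpha-\pi|<\pi/2\}.
$$

There $\operatorname{Re}e^{\pm i\alpha}<0$, so $\operatorname{Re}p\ge1$ and $\operatorname{Re}q\ge1$. Thus $|x/(pq)|\le x<1$. It follows that $F$ is smooth on $(0,1)\times S$ and holomorphic in $\alpha$. The exponents $\pm b-\chi$ have negative real part, so the powers of $p$ and $q$ in (5) are bounded. Therefore

$$
|F(r,\alpha)|\le C\,M(x)\,e^{\nu\operatorname{Im}\alpha}\qquad(\alpha\in S).\tag{6}
$$

With $\partial_\varphi$ read as $\partial_\alpha$, the function $(L_\nu-k^2)F$ is holomorphic in $\alpha\in S$ and vanishes for real $\alpha\in S$. So it vanishes on all of $(0,1)\times S$.

### Step 2. One integral and one residue

Assume $-1<\nu<0$. For real $\psi$ with $|\psi|<3\pi/2$, call $\gamma$ *admissible* if $0<\gamma<2\pi$ and $\psi+\gamma\in S$. The admissible $\gamma$ form a nonempty open interval. Define

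$$
I(r,\psi)=\frac{1-e^{2\pi i\nu}}{2\pi}\int_{\gamma-i\infty}^{\gamma+i\infty}\frac{F(r,\psi+\beta)}{1-e^{i\beta}}\,d\beta.\tag{7}
$$

Write $\beta=\gamma+i\theta$. By (6), the integrand is $O(e^{\nu\theta})$ as $\theta\to+\infty$ and $O(e^{(1+\nu)\theta})$ as $\theta\to-\infty$. These bounds are uniform for $\psi+\gamma\in S$ and locally uniform in $r$. So the integral converges, and by Cauchy's theorem it is the same for all admissible $\gamma$.

**(a) $I=\Delta$ for $|\psi|<\pi$.** Take $\gamma=\pi-\psi$, so that $\psi+\beta=\pi+i\theta$. Then

$$
p=1+rr'e^{-\theta},\qquad q=1+rr'e^{\theta},\qquad 1-e^{i\beta}=1+e^{-\theta-i\psi},
$$

and $1-x/(pq)$ is the argument of $\zeta$ in (2). Also $e^{-i\nu(\psi+\beta)}d\beta=ie^{-i\pi\nu}e^{\nu\theta}d\theta$, and $ie^{-i\pi\nu}(1-e^{2\pi i\nu})=2\sin\pi\nu$. Thus (7) becomes (2).

**(b) $(L_\nu-k^2)I=0$.** An admissible $\gamma$ remains admissible when $\psi$ varies slightly, so locally we may keep the contour fixed. The coefficients of $L_\nu$ do not depend on the angle. By Step 1, each function $(r,\psi)\mapsto F(r,\psi+\beta)$ therefore solves the homogeneous equation. By Fubini's theorem, so does $I$, in the sense of distributions.

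**(c) $F+I$ is single-valued.** Two points of $(-3\pi/2,3\pi/2)$ represent the same angle exactly when they are $\psi$ and $\psi-2\pi$ with $\pi/2<\psi<3\pi/2$.

For small $\varepsilon>0$, compute $I(r,\psi)$ with $\gamma=\varepsilon$. Compute $I(r,\psi-2\pi)$ with $\gamma=2\pi-\varepsilon$, and shift its integration variable by $2\pi$. Both are then integrals of the same function, along $\operatorname{Re}\beta=\varepsilon$ and $\operatorname{Re}\beta=-\varepsilon$ respectively.

The only singularity between these lines is a simple pole at $\beta=0$, with residue $iF(r,\psi)$. Hence

$$
I(r,\psi)-I(r,\psi-2\pi)=(e^{2\pi i\nu}-1)F(r,\psi)=F(r,\psi-2\pi)-F(r,\psi).
$$

This proves (c).

By (c), $F+I$ defines a function on $D^*\setminus\{z'\}$, including the ray $\psi=\pm\pi$. By (a), it is the function $G(\cdot,z')$ of (1). By (b) and Step 1,

$$
(L_\nu-k^2)\,G(\cdot,z')=\delta_{z'}\quad\text{on }D^*.\tag{8}
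$$

If $\nu=0$, then $\Delta=0$ and (8) is just (4).

### Step 3. A bound

For $\nu\ne0$ and $|\psi|\le\pi$, use the admissible value $\gamma=\pi-2\psi/3$. Then $\cos\gamma\le\frac12$, so

$$
|1-e^{i\beta}|^2\ge1-e^{-\theta}+e^{-2\theta}\ge\tfrac14(1+e^{-\theta})^2.
$$

Now (6) and (7) give $|I|\le CM(x)$, uniformly in $\psi$. Hence, for all $-1<\nu\le 0$,

$$
|G|\le M(1-u)+CM(x).
$$

Since $|1-\bar zz'|\le2$, we have $x\le4(1-u)$ and $u\ge|z-z'|^2/4$. Also $1-x\ge\max(r,r')^2\ge|z-z'|^2/4$. Therefore

$$
|G(z,z')|\le C\left(\frac{(1-|z|^2)(1-|z'|^2)}{|1-\bar zz'|^2}\right)^{\sigma}\log\frac4{|z-z'|}.\tag{9}
$$

### Step 4. The boundary conditions

Let $Q$ be the closure of $C_c^\infty(D^*)$ in the form norm $(\|h\|^2+\|(d+iA_\nu)h\|^2)^{1/2}$. The Friedrichs extension $H_\nu$ acts as $L_\nu$ on the domain $\{h\in Q:L_\nu h\in L^2\}$, where derivatives are distributions on $D^*$. We need one standard cutoff argument.

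**Lemma.** *If $h\in L^2$, $L_\nu h\in L^2$, and $h$ is bounded near $0$, then $h\in\operatorname{dom}H_\nu$.*

*Proof.* By elliptic regularity, $h\in H^2_{\rm loc}(D^*)$. For real Lipschitz $\eta$ with compact support in $D^*$, we have $\eta h\in Q$, and integration by parts gives

$$
\|(d+iA_\nu)(\eta h)\|^2=\operatorname{Re}\langle \eta^2h,L_\nu h\rangle+\|h\,d\eta\|^2 .
$$

For $n\ge2$, let $\eta_n$ be the piecewise linear function of the hyperbolic distance from $0$ that equals $1$ on $[2/n,n]$ and $0$ outside $[1/n,n+1]$. On the inner annulus, $|d\eta_n|=n$, the area is $O(n^{-2})$, and $h$ is uniformly bounded for large $n$. On the outer annulus, $|d\eta_n|=1$.

So $\eta_nh$ is bounded in $Q$. It tends to $h$ in $L^2$, and weak compactness gives $h\in Q$. ∎

In [1], the regular extension is the self-adjoint extension whose domain consists of functions that vanish at $0$ (or, for $\nu=0$, are regular there). By the Lemma it is contained in $H_\nu$. Both operators are self-adjoint, so they are equal.

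To finish, take $f\in C_c^\infty(D^*)$ and put $h(z)=\int G(z,z')f(z')\,d\mu(z')$. By (9),

$$
|h(z)|\le C_f(1-|z|^2)^\sigma .
$$

So $h$ is bounded, and $h\in L^2$ because $\sigma>\frac12$. By (8) and Fubini's theorem, $(L_\nu-k^2)h=f$ on $D^*$. The Lemma gives $h\in\operatorname{dom}H_\nu$. As $k^2\notin[0,\infty)$ and $H_\nu\ge0$, we conclude that $h=(H_\nu-k^2)^{-1}f$.

Finally, (9) shows that $G(z,\cdot)\in L^2$ for each $z\in D^*$. Given any $f\in L^2$, choose $f_n\in C_c^\infty(D^*)$ with $f_n\to f$ in $L^2$. Then $\int Gf_n\,d\mu\to\int Gf\,d\mu$ pointwise, while $(H_\nu-k^2)^{-1}f_n\to(H_\nu-k^2)^{-1}f$ in $L^2$. The two limits agree almost everywhere. This proves the theorem. ∎

## 4. A by-product: other energies

The proof used only that $k^2\notin\operatorname{spec}H_\nu$ and $\operatorname{Re}\chi>\max(\frac12,|b|)$. So the theorem holds unchanged under these weaker hypotheses.

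At other energies the integral (2) may diverge. Its tails can then be replaced by integrals over finite segments.

**Proposition.** *Let $k^2\notin\mathbb R$. Put $T=\log\frac{3}{rr'}$ and $m_\pm=e^{2\pi i(\nu-b\mp\chi)}$, and let $j(\theta)$ be the integrand in (2). On test functions in $C_c^\infty(D^*)$, the kernel of $(H_\nu-k^2)^{-1}$ is given by (1) and (2), with $\int_{-\infty}^\infty j\,d\theta$ replaced by*

$$
\int_{-T}^{T}j\,d\theta+\frac1{1-m_+}\int_T^{T+2\pi i}j\,d\theta-\frac1{1-m_-}\int_{-T}^{-T+2\pi i}j\,d\theta.\tag{10}
$$

*Here $j$ is continued analytically from the real axis along the two vertical segments.*

*Proof.* With $p=1+rr'e^{-\theta}$ and $q=1+rr'e^\theta$, we have

$$
j(\theta)=\frac{e^{(1+\nu)\theta+i\psi}}{1+e^{\theta+i\psi}}\;x^\chi p^{\,b-\chi}q^{-b-\chi}\sum_{n\ge0} a_n\Big(\frac x{pq}\Big)^n .
$$

If $\operatorname{Re}\theta\ge T$, then $|q-1|\ge3$ and $|p-1|\le\frac13$, so $|pq|\ge\frac43$. Thus $j$ continues holomorphically to this half-plane. When $\theta$ increases by $2\pi i$, $q$ winds once around $0$ and $p$ does not. Hence $j(\theta+2\pi i)=m_+j(\theta)$.

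In the same way, $j(\theta+2\pi i)=m_-j(\theta)$ for $\operatorname{Re}\theta\le-T$. Since $k^2$ is not real, neither is $\chi$, and so $m_\pm\ne1$.

Suppose first that $\operatorname{Re}k^2<0$. Then $j$ decays exponentially along horizontal half-strips, and Cauchy's theorem gives

$$
(1-m_\pm)\int_{\pm T}^{\pm\infty}j\,d\theta=\int_{\pm T}^{\pm T+2\pi i}j\,d\theta.
$$

So (10) equals the original integral, and the claim follows from the theorem.

The kernel defined by (10) is holomorphic in $k^2$ on each half-plane $\pm\operatorname{Im}k^2>0$. For $k^2$ in a compact subset of either half-plane, and $z,z'$ in a compact subset of $D^*$, it is

$$
O\big(1+\big|\log|z-z'|\big|+\big|\log(\pi-|\psi|)\big|\big).
$$

The last term comes from integrating $|1+e^{\theta+i\psi}|^{-1}$ near $\theta=0$. This majorant is integrable, so the matrix elements of the kernel between test functions are holomorphic in $k^2$. The same is true of the resolvent, and the identity theorem finishes the proof. ∎

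## Appendix. Check of the classical formula (4)

First let $z'=0$, so that $G_0=\zeta(r^2)$, and put $y=1-r^2$. Since $k^2R^2/4=b^2+\chi-\chi^2$, on radial functions we have

$$
\tfrac{R^2}4(L_0-k^2)=-y^2\,\partial_y(1-y)\partial_y-b^2y+\chi(\chi-1).
$$

This operator sends $y^s$ to $(s^2-b^2)y^{s+1}-(s-\chi)(s+\chi-1)y^s$. It annihilates the series (3) for $r>0$, because

$$
(n+1)(2\chi+n)\,a_{n+1}=\big((\chi+n)^2-b^2\big)a_n .
$$

As $r\to0$, the asymptotics of $a_n$ give $\zeta(r^2)=-\frac1{2\pi}\log r+O(1)$ and $r\partial_r\zeta(r^2)\to-\frac1{2\pi}$. Green's formula now gives (4) for $z'=0$.

For general $z'$, let

$$
\tau(z)=\frac{z-z'}{1-z\bar z'},\qquad P(z)=\Big(\frac{1-z\bar z'}{1-\bar zz'}\Big)^b .
$$

The map $\tau$ is an isometry, $|P|=1$, and $P(z')=1$. We have

$$
A_0=ib(\partial-\bar\partial)\log(1-|z|^2),\qquad
1-|\tau(z)|^2=\frac{(1-|z|^2)(1-|z'|^2)}{(1-z\bar z')(1-\bar zz')}.
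$$

It follows that $i\tau^*A_0=iA_0+dP/P$, and therefore $L_0\big(P\cdot(h\circ\tau)\big)=P\cdot\big((L_0h)\circ\tau\big)$. Since $G_0(\cdot,z')=P\cdot\zeta(|\tau|^2)$, formula (4) follows from the case $z'=0$.
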